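\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OO}{O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\title[A Torelli theorem for gentle algebras]{Spherelike objects and a Torelli theorem\\ for gentle algebras}
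\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which isometries of Euler forms are induced by derived equivalences between gentle algebras of finite global dimension. As a consequence, the autoequivalences give a subgroup of finite index in the isometry group, apart from one explicit family in genus one. We also settle the conjecture of Hochenegger, Kalck and Ploog that the Euler form and the spherelike objects classify gentle algebras. It is false, and we prove a corrected version.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

\noindent
An object $F$ of a $\kk$-linear triangulated category is \emph{$d$-spherelike} if $\Hom^\bullet(F,F)\cong\kk\oplus\kk[-d]$. In \cite{HKP}, Hochenegger, Kalck \& Ploog used such objects to tell apart two gentle algebras with equivalent Euler forms and the same Avella-Alaminos--Gei\ss\ invariant. They conjectured that two connected gentle algebras are derived equivalent as soon as
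\begin{enumerate}[label=(\alph*)]
\item their Euler forms are equivalent, and
\item for every $d$, their $d$-spherelike objects are in a bijection which commutes with the Serre functors.
\end{enumerate}
Since then, Amiot, Plamondon \& Schroll \cite{APS} and Opper \cite{Op} have classified gentle algebras by surfaces with line fields, building on Lekili \& Polishchuk \cite{LP}. Two questions remain. How much of the derived category do the Euler form and the spherelike objects see? And which equivalences of Euler forms come from equivalences of categories? We answer both.

Firstly, the conjecture is false. Consider the algebras with vertices $1,\ldots,5$, relations $ab=ba=0$, and the following eight arrows each:
\[
\begin{array}{ll@{\qquad}l}
A: & 1\xrightarrow{a}2\xrightarrow{a}3\xrightarrow{a}4\xrightarrow{a}5, & 1\xrightarrow{b}2\xrightarrow{b}3\xrightarrow{b}4\xrightarrow{b}5;\\[1ex]
B: & 1\xrightarrow{a}2\xrightarrow{a}3\xrightarrow{a}4\xrightarrow{a}5, & 3\xrightarrow{b}5\xrightarrow{b}1\xrightarrow{b}4\xrightarrow{b}2.
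\end{array}
\]
They satisfy (a) and (b). However, the $1$-spherelike objects have ten classes in $K_0(A)/2$ and six classes in $K_0(B)/2$. The surfaces of $A$ and $B$ differ only in an Arf invariant, and we call such algebras \emph{twins}. Once the shift is taken into account, nothing else can go wrong.

\begin{theorem*}[Theorem \ref{thm:conjecture} \& Corollary \ref{cor:repair}]
Two gentle algebras satisfy \textup{(a)} and \textup{(b)}, with bijections that also commute with the shift, if and only if they are derived equivalent or twins. They are derived equivalent if and only if, in addition, the bijections can be chosen to lift an isometry of the Euler forms.
\end{theorem*}

Secondly, and this is the main result, we decide whether a \emph{given} isometry is induced by a derived equivalence. In other words, we decide which congruences between Cartan matrices are realised by tilting complexes. The model is the derived Torelli theorem for K3 surfaces in the form of \cite{HMS}. The role of the Hodge structure is played by the classes of exceptional cycles, which generalise spherical objects.

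\begin{theorem*}[Theorem \ref{thm:torelli} \& Corollary \ref{cor:cycles}]
Let $A$ and $B$ be gentle algebras. An isometry $\varphi\colon K_0(A)\to K_0(B)$ is induced by a derived equivalence if and only if it satisfies the finitely many conditions \textup{(T1)--(T3)} of Section~\ref{sec:torelli}. In genus at least two, these say precisely that $\varphi$ matches the classes of the exceptional cycles of each type.
\end{theorem*}

Thirdly, this computes the image of $\Aut(\Db(A))$ in the isometry group of the Euler form. It has finite index, unless the genus is one and a certain greatest common divisor $\rho$ of winding numbers is even and non-zero; see Corollary~\ref{cor:arithmetic}. The two algebras which led to the conjecture lie on opposite sides of this dichotomy.

The classification in \cite{APS,LP,Op} is an input to our proofs. The structure of the derived Picard group is known by \cite{Op2}, and Chang \& Wu \cite{CW} study how much of the surface can be recovered from this group and its action on $K_0$. The closest precedent for our Torelli theorem is due to Calderon \& Salter \cite{CS}. For orientable line fields in genus at least two, they compute the action of the stabiliser of the line field on homology relative to the whole boundary. We borrow their strategy, which is to lift a linear map to some mapping class and then to correct the line field. In our setting the line field need not be orientable, so that $K_0$ is a twisted homology group of Prym type (compare \cite{Lo}), and the genus is arbitrary. The lattice arguments are in the spirit of Eichler and of Janssen \cite{Ja}, and in genus zero we use a theorem of A'Campo \cite{AC}.

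We rely on the Euler form being unimodular, and leave the following open.

\begin{question*}
Which isometries of the Euler form on perfect complexes are induced by equivalences when the global dimension is infinite?
\end{question*}

\subsection*{Conventions on algebras}
The field $\kk$ is algebraically closed. All gentle algebras are connected, finite-dimensional, different from $\kk$ and of finite global dimension. The last condition is implicit in the conjecture, since it provides $\Db(A)$ with a Serre functor $\SSS$ and $K=K_0(A)$ with its unimodular Euler form $\chi$. We put $\tau=\SSS[-1]$. Data attached to a second algebra $B$ carry a prime. As in \cite{HKP}, we only consider indecomposable spherelike objects; but see Remark~\ref{rem:decomposable}. A $d$-spherelike object $F$ is \emph{$d$-spherical} if $\SSS F\cong F[d]$.

\subsection*{Conventions on surfaces}
Surfaces are compact, connected and oriented. Diffeomorphisms preserve the orientation and the set of marked points. The word \emph{curve}, without an adjective such as `closed', means an oriented simple closed curve. We write $T_\gamma$ for the Dehn twist along a curve $\gamma$, and $\gamma^\vee\in H^1(\Sigma;\IZ)$ for the intersection number with $\gamma$.

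\section{The surface of a gentle algebra}

\noindent
This section collects the known results that we use. A gentle algebra $A$ with $n$ simple modules determines a surface $\Sigma$ of genus $g$ with boundary components $\partial_1,\ldots,\partial_b$, a finite set $M\subset\partial\Sigma$ with $m_i\geq1$ points on $\partial_i$, and a line field $\eta$. We write $w=w_\eta$ for winding numbers, and $w_i=w(\partial_i)$ with the boundary orientation. The pairs $(m_i,m_i-w_i)$ form the Avella-Alaminos--Gei\ss\ invariant. For (S1)--(S3), see \cite{OPS} and \cite{LP}. For (S4), see \cite[Thms.~A~\&~B]{Op}, or the main theorem of \cite{APS} and its proof.

\begin{enumerate}[label=(S\arabic*),leftmargin=2.6em]
\item The surface deformation retracts onto a graph $\Delta$ with vertex set $M$, whose edges $\gamma_1,\ldots,\gamma_n$ correspond to the indecomposable projectives $P_1,\ldots,P_n$. Hence $n=2g+b+|M|-2$. The half-edges at each marked point are linearly ordered. The non-zero paths of positive length in $A$ correspond to the pairs $h<h'$ of half-edges at a common point.
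\item Up to shift, the indecomposable objects of $\Db(A)$ correspond to the non-trivial homotopy classes of arcs with ends in $M$, and to the primitive closed curves with $w=0$ carrying an indecomposable local system. The complex is read off from the walk in $\Delta$: each edge gives a projective, and at each corner the degree changes by $\pm1$ according to the order of the two half-edges. For a closed walk, the total change is the winding number, up to sign. In minimal position, an interior crossing gives one morphism in each direction, and a common endpoint gives one morphism. For arcs and local systems of rank one, these form a basis of $\Hom^\bullet$, together with the identity and, for closed curves, its Serre dual.
\item The functor $\tau$ fixes the objects of closed curves, and it moves both ends of an arc to the next marked point. If an arc is homotopic into $\partial_i$, then its objects satisfy $\SSS^{m_i}X\cong X[m_i-w_i]$.
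\item For every equivalence $\Psi\colon\Db(A)\to\Db(B)$ there is a diffeomorphism $f\colon\Sigma\to\Sigma'$ with $f^*\eta'\simeq\eta$ such that each $\Psi(P_j)$ is an object of the arc $f(\gamma_j)$. Every diffeomorphism with $f^*\eta'\simeq\eta$ arises in this way.
\end{enumerate}

The following facts on line fields are taken from \cite[\S1]{LP}; see also \cite[\S2.1]{CW}. Homotopy classes of line fields form a torsor under $H^1(\Sigma;\IZ)$, with $\theta-\eta=w_\theta-w_\eta$. For a subsurface $R$ of genus $h$ and a curve $\gamma$,
\begin{equation}\label{eq:PH}
\sum_{c\subset\partial R}(w(c)+2)=4-4h, \qquad T_\gamma^*\eta=\eta+w(\gamma)\gamma^\vee .
\end{equation}
If $g\geq2$, then every non-separating curve $\gamma$ has a \emph{partner}: a homologous curve $\gamma'$ such that $\gamma$ and $\gamma'$ bound a subsurface of genus one. By \eqref{eq:PH},
\begin{equation}\label{eq:partner}
(T_\gamma T_{\gamma'}^{-1})^*\theta=\theta\pm4\gamma^\vee \quad\text{for every line field }\theta .
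\end{equation}

A curve is \emph{even} or \emph{odd} according to its winding number. This parity is additive on homology classes. We call $\eta$ \emph{even} if all curves are even, that is, if $\eta$ is orientable, and \emph{odd} otherwise. There are three further invariants.
\begin{itemize}[leftmargin=1.5em]
\item If $\eta$ is even, then $q([\gamma])=w(\gamma)/2+1$ for curves $\gamma$ defines a quadratic form $q$ on $H_1(\Sigma;\IF_2)$ which refines the intersection form. If all $w_i\equiv2\bmod4$, then $q$ vanishes on the boundary classes and has an Arf invariant.
\item If $g=1$, let $\lambda\in H^1(\Sigma;\IZ)$ be the difference between $\eta$ and a constant line field on the closed torus. Then $\lambda(\gamma)=w(\gamma)$ for non-separating curves, and $\lambda(\partial_i)=w_i+2$.
\item We put $\rho=0$ if $g=0$. If $g=1$, then $\rho$ is the greatest common divisor of the values of $\lambda$. If $g\geq2$, then $\rho=2$ for even $\eta$ and $\rho=1$ for odd $\eta$.
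\end{itemize}

\begin{theorem}[{\cite[\S1]{LP}}]\label{thm:LP}
Two line fields on $\Sigma$ are related by a diffeomorphism fixing $\partial\Sigma$ pointwise if and only if they have the same $w_1,\ldots,w_b$, the same $\rho$ and, if $g\geq2$ and it is defined, the same Arf invariant.
\end{theorem}

We will use two elementary moves. A band sum of disjoint curves $\gamma$ and $\delta$ is a curve of class $\pm[\gamma]\pm[\delta]$. And if $\alpha$ and $\beta$ meet once, then \emph{pushing} $\partial_i$ along $\beta$ adds $\pm[\partial_i]$ to the class of $\alpha$ and fixes that of $\beta$.

\section{The Euler form as an intersection form}

\noindent
Let $L$ be the local system of orientations of $\eta$. It has fibre $\IZ$ and monodromy $(-1)^w$. By (S2), a closed walk in $\Delta$ has the parity of its length. So we can choose generators $e_p\in L_p$ for $p\in M$ such that transport along every edge is $-1$. Then $H_1(\Sigma,M;L)$ has a basis $[\gamma_1],\ldots,[\gamma_n]$ with $\partial[\gamma_j]=e_p+e_{p'}$, where $p$ and $p'$ are the ends of $\gamma_j$. We identify
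\[ K=H_1(\Sigma,M;L),\quad [P_j]=[\gamma_j], \qquad\text{and put}\qquad H=\ker\partial=H_1(\Sigma;L). \]
Again by (S2), the object of an arc, or of a closed curve with a local system of rank one, has the class of that arc or closed curve, up to sign. This description of $K$ goes back to \cite{HKK}; for the symmetrised Euler form, compare \cite{JM}.

Move every $p\in M$ slightly along the boundary, to a point $p^+$. Let $s_p\in K$ be the class of the boundary segment containing $p^+$; it is defined up to sign.

\begin{lemma}\label{lem:euler}
For a suitable universal choice of the direction of moving, the following hold.
\begin{enumerate}[leftmargin=2em]
\item A diffeomorphism $f\colon\Sigma\to\Sigma'$ with an isomorphism $f^*L'\cong L$ induces an isometry $f_*\colon K\to K'$.
\item We have $\chi(s_p,x)=\pm(\partial x)_p$ and $\chi(x,y)+\chi(y,x)=\sum_{p\in M}\chi(s_p,x)\chi(s_p,y)$.
\item If $\eta$ is odd, then the $s_p$ are linearly independent. If $\eta$ is even, then $|M|\geq2$, and up to scalars the only relation is of the form $\sum_p\pm s_p=0$. In both cases, $\partial$ maps $K$ onto $\IZ^{M_0}$ for every proper subset $M_0\subset M$.
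\item The isometries induced by derived equivalences are exactly the $f_*$ with $f^*\eta'\simeq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y^+$ for the class $y$ with its ends moved, and consider the intersection number of $x$ and $y^+$, using $L\otimes L=\IZ$. Near $p$, a half-edge crosses the moved copy of another half-edge once if the two are in a certain order, and not at all if they are in the opposite order. Moreover, $\gamma_j$ crosses $\gamma_j^+$ one more time, near one of its ends, because its two ends are moved to opposite sides. Every half-edge points towards $p$ with coefficient $e_p$, so all these crossings have the same sign. By (S1), the Gram matrix is therefore the Cartan matrix, up to a universal sign and transposition. We choose conventions so that the intersection number is $\chi(x,y)$. This gives (1) and the first formula of (2). The second formula holds on the basis, where both sides count pairs of half-edges at a common point.

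(3) The image of $\partial$ is the kernel of $\IZ^M\to H_0(\Sigma;L)$. The target is $\IZ/2$ or $\IZ$, and every $e_p$ maps to a generator. Now use (2) and unimodularity. If $\eta$ is even, then $\Delta$ is bipartite, so $|M|\geq2$.

(4) For $\Psi$ and $f$ as in (S4), we have $[\Psi P_j]=\varepsilon_jf_*[\gamma_j]$ with signs $\varepsilon_j$. Both maps are isometries and the quiver is connected, so all $\varepsilon_j$ agree. The common sign can be changed by a shift.
\end{proof}

By (2), $H$ is the radical of the symmetrised form, and $K/H$ is a positive definite lattice. For $v\in H$ and $x\in K$, we write $v\cdot x=\chi(v,x)=-\chi(x,v)$. If $\eta$ is even, then an orientation of $\eta$ identifies $H$ with $H_1(\Sigma;\IZ)$. In that case we orient all $s_p$ along $\partial\Sigma$, so that $\sum_p s_p=0$. Finally, every isometry commutes with $\SSS$, because $\chi(x,y)=\chi(y,\SSS x)$.

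\section{What spherelike objects see}

\subsection{The action of Serre functor and shift}
The group $\IZ^2$ acts through $\SSS$ and $[1]$ on the set $\Sph_d(A)$ of isomorphism classes of $d$-spherelike objects. By (S2), these objects are of two kinds; compare \cite{Op,Pa}.
\begin{itemize}[leftmargin=1.5em]
\item A curve with $w=0$ and a local system of rank one is $1$-spherical. (Higher rank gives at least two endomorphisms, and their Serre duals.)
\item A simple non-contractible loop based at a marked point is spherelike of degree $1-w(\gamma)$. Here $\gamma$ is the loop pushed into the interior, oriented with the marked point on its right.
\end{itemize}
An arc is called \emph{peripheral} if it is homotopic into the boundary.

\begin{lemma}\label{lem:periodic}
Assume that $\Sigma$ is not a disc. The objects of a non-peripheral arc have trivial stabiliser in $\IZ^2$. For an arc homotopic into $\partial_i$, the stabiliser is generated by $\SSS^{m_i}[w_i-m_i]$.
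\end{lemma}

\begin{proof}
No non-zero shift fixes an object, so suppose that $\tau^a$ fixes the arc, with $a\neq0$. Then a deck transformation of the universal cover carries a lift of the arc to the same lift with both ends moved by $a$ steps. Suppose that the ends lie on different boundary lines. For an annulus this is impossible, as the ends move in opposite directions. In all other cases, the deck transformation preserves a pair of boundary lines, so it is trivial, which is impossible as well. Hence both ends lie on one line, above $\partial_i$ say, and $m_i$ divides $a$. Now apply (S3).
\end{proof}

\begin{lemma}\label{lem:degrees}
If $g\geq1$, then the winding numbers of the non-separating curves form the set $\rho\IZ$. If $g\geq2$, then each value is taken on infinitely many isotopy classes.
\end{lemma}

\begin{proof}
All values are multiples of $\rho$. By Theorem~\ref{thm:LP}, we may assume that there are curves $\alpha,\beta$ meeting once with $w(\alpha)=\rho$ and $w(\beta)=0$; if $g\geq2$, a second handle accounts for the Arf invariant. The curves $T_\alpha^j\beta$ then give all values. Twists along separating curves do not change winding numbers, and this gives the last claim.
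\end{proof}

\begin{lemma}\label{lem:classes}
Let $\eta$ be even and $g\geq2$. The class of a $1$-spherelike object in $K/2K$ is a vector $v\in H/2H$ with $q(v)=1$. Conversely, every such vector outside the span of the boundary classes comes from a $1$-spherical object.
\end{lemma}

\begin{proof}
A $1$-spherelike object has the class of a curve with $w=0$. Conversely, represent $v$ by a non-separating curve $\delta$. Then $4$ divides $w(\delta)$. Choose $\gamma$ meeting $\delta$ once. By \eqref{eq:partner}, a power of $T_\gamma T_{\gamma'}^{-1}$ turns $\delta$ into a homologous curve with $w=0$.
\end{proof}

\subsection{The conjecture}
Two gentle algebras of genus $g\geq2$ are \emph{twins} if they have the same pairs $(m_i,w_i)$, both line fields are even with all $w_i\equiv2\bmod4$, and the Arf invariants differ. By (S4), twins are not derived equivalent.

\begin{theorem}\label{thm:conjecture}
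For gentle algebras $A$ and $B$, the following are equivalent.
\begin{enumerate}[leftmargin=2em]
\item The Euler forms are equivalent, and $\Sph_d(A)\cong\Sph_d(B)$ as $\IZ^2$-sets for all $d$.
\item We have $n=n'$, and $\Sph_d(A)\cong\Sph_d(B)$ as $\IZ^2$-sets for all $d$.
\item The algebras are derived equivalent or twins.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). The surface is a disc exactly if there are no spherelike objects, and then $n$ determines the derived category. So assume that neither surface is a disc.

By Lemma~\ref{lem:periodic}, the simple peripheral loops at $\partial_i$ form one orbit, with stabiliser generated by $\SSS^{m_i}[w_i-m_i]$. All other loops give free orbits, and the curves give orbits with stabiliser generated by $\SSS[-1]$. Hence the $\IZ^2$-sets determine all pairs $(m_i,w_i)\neq(1,0)$, with their multiplicities. Let $t$ be the multiplicity of $(1,0)$. The formula for $n$ in (S1) determines $2g+2t$, and \eqref{eq:PH} determines $4g+2t$. So $g$ and $t$ are determined too.

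By \eqref{eq:PH}, separating curves have only finitely many winding numbers. So by Lemma~\ref{lem:degrees}, the set of $d$ with $\Sph_d(A)\neq\varnothing$ agrees with $1+\rho\IZ$ up to a finite set. This determines $\rho$. Now (3) follows from Theorem~\ref{thm:LP} and (S4).

It remains to prove (1) for twins. Their marked surfaces are diffeomorphic and both local systems are trivial, so Lemma~\ref{lem:euler}(1) gives an isometry. The orbits of peripheral loops, and their degrees, depend only on the pairs $(m_i,w_i)$. By Lemma~\ref{lem:degrees}, both algebras have a countable infinity of free orbits in each odd degree, and none in even degrees. Finally, the curves contribute $|\kk|$ orbits with stabiliser generated by $\SSS[-1]$, all of degree one.
\end{proof}

\begin{corollary}\label{cor:repair}
Two gentle algebras are derived equivalent if and only if they satisfy Theorem~\textup{\ref{thm:conjecture}(2)} and their $1$-spherelike objects have the same number of classes in $K/2K$. In particular, they are derived equivalent if and only if some isometry $K\to K'$ lifts to isomorphisms of $\IZ^2$-sets $\Sph_d(A)\cong\Sph_d(B)$ for all $d$.
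\end{corollary}

\begin{proof}
We only have to separate twins. For these, $q$ vanishes on the boundary classes. By Lemma~\ref{lem:classes}, the number in question is
\[ |q^{-1}(1)|=2^{b-1}\bigl(2^{2g-1}-(-1)^{\mathrm{Arf}(q)}\,2^{g-1}\bigr). \qedhere \]
\end{proof}

\subsection{Twins exist}
Let $\sigma=(\sigma_1,\ldots,\sigma_n)$ be an ordering of $1,\ldots,n$. Let $\Lambda_\sigma$ be the algebra with arrows $a\colon j\to j+1$ and $b\colon\sigma_j\to\sigma_{j+1}$ for $j<n$, and with relations $ab=ba=0$. It has finite global dimension if no oriented cycle alternates between $a$ and $b$, and we assume this. A similar Arf computation to the following appears, for another purpose, in \cite{Ni}.

The graph $\Delta$ has two vertices joined by $n$ edges. So $\eta$ is even, and $H/2H$ consists of the vectors of even weight in $\IF_2^n$. Let $G_\sigma$ be the graph on $1,\ldots,n$ in which $i<j$ are adjacent if $i$ comes before $j$ in $\sigma$. For $x\in\IF_2^n$, let $Q(x)$ be the number of edges of $G_\sigma$ inside the support of $x$, modulo $2$. We claim that
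\[ q=Q \quad\text{on } H/2H. \]
Indeed, modulo $2$ the Cartan matrix is the adjacency matrix of $G_\sigma$ plus the matrix with all entries $1$. Hence $q$ and $Q$ refine the same bilinear form on $H/2H$. By (S2), the curve $\gamma_i\cup\gamma_j$ has winding number $0$ if $i$ and $j$ are adjacent, and $\pm2$ otherwise. So $q$ and $Q$ agree on the spanning set of vectors of weight two.

\begin{example}[Five simple modules]\label{ex:five}
The algebras $A$ and $B$ of the introduction belong to $(1,2,3,4,5)$ and $(3,5,1,4,2)$. In each of them, the arrows form two maximal alternating paths of length four. For $B$, these are $1\to4\to5\to1\to2$ and $3\to4\to2\to3\to5$. So both have finite global dimension.

For $A$, the graph $G_\sigma$ is complete, and $q=1$ exactly on the ten vectors of weight two. For $B$, it is the path with consecutive vertices $5,3,4,1,2$. Here $q=1$ on four vectors of weight two and on two vectors of weight four. A quadratic form on $\IF_2^4$ which takes the value $1$ six or ten times refines a non-degenerate bilinear form. So both algebras have $b=1$, $g=2$ and $(m_1,w_1)=(2,-6)$, and their Arf invariants are $1$ and $0$. They are twins, and Theorem~\ref{thm:conjecture} shows that they refute the conjecture. There are no smaller twins, because $g\geq2$ and $|M|\geq2$ force $n\geq5$.
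\end{example}

\begin{example}[Every genus]
For each $g\geq2$, appending $6,7,\ldots,2g+1$ to both orderings gives twins of genus $g$. To see this, suppose that the bilinear form of $Q$ on $\IF_2^n$ has radical spanned by a vector $z$ of odd weight. Append two vertices, with basis vectors $x$ and $y$; they are adjacent to all other vertices. The space of vectors of even weight gains an orthogonal hyperbolic plane with basis $x+y$, $x+z$, on which $Q$ takes the values $1$ and $Q(z)+1$. So $b=1$ persists, and the Arf invariant grows by $Q(z)+1$. The new radical is spanned by $z+x+y$, and $Q(z+x+y)=Q(z)+1$. For $n=5$, the vector $z$ has support $\{1,\ldots,5\}$ for $A$ and $\{2,4,5\}$ for $B$, and $Q(z)=0$ in both cases. Hence the Arf invariants stay different.
\end{example}

\begin{remark}\label{rem:decomposable}
These algebras have no decomposable spherelike objects, since two mutually orthogonal exceptional arcs need four marked points. So they are counterexamples whether or not such objects are admitted.
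\end{remark}

\section{Two lifting results}

\noindent
Let $U$ be the group of isometries $u$ of $K$ with $(u-1)K\subseteq H$. By Lemma~\ref{lem:euler}(2), these are the isometries fixing every $s_p$. Let $\MM$ be the group of diffeomorphisms $f$ of $\Sigma$ together with an isomorphism $f^*L\cong L$, both being the identity over $\partial\Sigma$. We get a homomorphism $\MM\to U$, and we denote its kernel by $\NN$. In this section we show that $\MM\to U$ is surjective, and that $\NN$ is large enough to correct line fields.

\subsection{Lifting isometries}
For $a,v\in H$ with $a\cdot v=0$, define elements of $U$ by
\[ t_v(x)=x+(v\cdot x)v, \qquad E(a,v)(x)=x+(a\cdot x)v+(v\cdot x)a. \]
Then $E(a,v)=t_{a+v}t_a^{-1}t_v^{-1}$ and $E(a,-v)=E(a,v)^{-1}$. The twist along an even curve of class $v$ lies in $\MM$ and acts as $t_v^{\pm1}$. Using a band sum, we see that $E(a,v)$ comes from $\MM$ whenever $a$ and $v$ are classes of disjoint even curves.

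The group $H_1(\Sigma_0;L)$ of any subsurface $\Sigma_0$ is spanned by classes of even curves. Indeed, retract $\Sigma_0$ onto a wedge of embedded circles. The group is spanned by the even circles and, for each pair of odd circles, by a cycle which runs once along each of them. A neighbourhood of such a pair is a pair of pants or a one-holed torus, and it contains a curve representing this cycle.

Let $R\subseteq H$ be the radical of the alternating form on $H$.

\begin{lemma}\label{lem:signs}
Let $\eta$ be odd. For every $i$, there is a diffeomorphism fixing $\partial\Sigma$ pointwise, with a lift to $L$ which is $-1$ over $\partial_i$ and $+1$ over the other boundary components, and which acts trivially on $H/R$.
\end{lemma}

\begin{proof}
On an annulus around an odd curve, the Dehn twist has a lift to $L$ which is $+1$ at one end and $-1$ at the other. If $\partial_i$ is odd, use the twist in a collar of $\partial_i$. This acts trivially on $H$. Otherwise, choose a pair of pants bounded by $\partial_i$ and two odd curves $c,c'$. Use $T_cT_{c'}^{-1}$, lifted by $-1$ inside the pair of pants and by $+1$ outside. This becomes isotopic to the identity once $\partial_i$ is capped off. So it acts trivially on $H/\IZ[\partial_i]$, and $[\partial_i]\in R$.
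\end{proof}

\begin{proposition}\label{prop:onto}
The homomorphism $\MM\to U$ is surjective.
\end{proposition}

\begin{proof}
\emph{Case 1: there are even curves $\alpha$ and $\beta$ meeting once.}
This holds if $g=1$ and $\eta$ is even. It also holds if $g=1$ and some $\partial_i$ is odd, by pushing. Finally, it holds if $g\geq2$: choose two disjoint handles with bases $\alpha_j,\beta_j$ such that $\alpha_1$ and $\alpha_2$ are even. If both $\beta_j$ are odd, take $\alpha_1$ and a band sum of $\beta_1$ and $\beta_2$.

Let $e,e'\in H$ be the classes of $\alpha,\beta$, with $e\cdot e'=1$, and let $P=\IZ e\oplus\IZ e'$. Then $K=P\oplus P^\perp$, and $t_e$ and $t_{e'}$ generate $\SL(P)$. For a primitive sublattice $J$ with $P\subseteq J\subseteq H$, put $J_0=J\cap P^\perp$. Let $U(J)$ consist of those $u\in U$ with $(u-1)K\subseteq J$. Let $G(J)\subseteq U(J)$ be generated by $\SL(P)$ and by all $E(e,v)$ and $E(e',v)$ with $v\in J_0$. We show $U(J)=G(J)$ by induction on the rank of $J$.

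If $J=P$, then $u\in U(J)$ preserves $P$ and $P^\perp$, so it fixes $P^\perp$ pointwise and lies in $\SL(P)$. Otherwise, unimodularity provides $x\in P^\perp$ with $J_0\cdot x=\IZ$. We claim that $G(J)$ moves every $y\in x+J$ with $J\cdot y=\IZ$ to $e'+x$. Using $\SL(P)$, assume $y=re+z$ with $r\in\IZ$ and $z\in x+J_0$. Choose $v\in J_0$ such that $c=v\cdot z$ generates $J_0\cdot z$. Then $\gcd(r,c)=1$, and
\[ E(e',v)(y)=re+ce'+z_1 \qquad\text{with } z_1=z-rv. \]
So $\SL(P)$ takes this to $e'+z_1$. Next, $E(e,x-z_1)$ takes $e'+z_1$ into $e'+x+\IZ e$, and a power of $t_e$ finishes the proof of the claim.

For $u\in U(J)$, the claim applies to both $x$ and $ux$. So after multiplying $u$ by an element of $G(J)$, we may assume $ux=x$. Then $\chi(x,uy-y)=0$ for all $y$. This means $u\in U(J')$ for $J'=\{v\in J\mid v\cdot x=0\}$, which contains $P$ and has smaller rank. The induction is complete.

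Hence $U=G(H)$. Now $E(e,v+v')$ and $E(e,v)E(e,v')$ differ by a power of $t_e$, and likewise for $e'$. So it suffices to let $v$ run through a spanning set of $H\cap P^\perp$. By Mayer--Vietoris, this lattice is the image of $H_1(\Sigma_0;L)$, where $\Sigma_0$ is the complement of a neighbourhood of $\alpha\cup\beta$. It is therefore spanned by even curves disjoint from $\alpha$ and $\beta$. So all generators come from $\MM$.

\emph{Case 2: the remaining surfaces.} There are three possibilities.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item $g=0$ and $\eta$ is even. Then $H=R$ is spanned by the boundary curves.
\item $g=1$, all $\partial_i$ are even, and $\eta$ is odd. Choose an even non-separating curve $\delta$. Then $L$ is trivial on $\Sigma\setminus\delta$ and is glued by $-1$ along $\delta$. By Mayer--Vietoris, $H=R$ is spanned by $\delta$ and the boundary curves.
\item $g=0$ and $\eta$ is odd. Let $C$ be the double cover of the sphere branched at the odd holes. Projection identifies $H_1(C;\IZ)$ with the quotient of $H$ by the even boundary classes, and the form induced from $H$ is twice the intersection form of $C$. So $R$ is spanned by the even boundary curves.
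\end{enumerate}
In each case, $H$ is spanned by a family of even curves, and $R$ is spanned by members of the family which are disjoint from all other members. Hence $t_a$ and $E(a,v)$ come from $\MM$, for $a$ and $v$ in spanning sets of $R$ and $H$.

Let $u\in U$. It fixes $H^\perp$ pointwise, so $ux-x=\sum_j(v_j\cdot x)v_j'$ for some $v_j,v_j'\in H$. In (iii), it follows that $u$ acts on $H/R=H_1(C;\IZ)$ by a symplectic matrix which is trivial modulo $2$. By \cite{AC}, the pure braid group on $2h+1$ strands maps onto the level two subgroup of $\Sp_{2h}(\IZ)$, where $h$ is the genus of $C$. Represent a suitable braid by a diffeomorphism of $\Sigma$ fixing the boundary, lift it to $L$, and correct the signs over the boundary by Lemma~\ref{lem:signs}. Thus we may assume, in all three cases, that $u$ acts trivially on $H/R$.

The map $K\to H/R$ induced by $u-1$ then vanishes on $H$ and on $H^\perp$. These span $R^\perp$ rationally, so the map is an element of $\Hom(K/R^\perp,H/R)=R\otimes H/R$. This element is additive in $u$, and for $E(a,v)$ it is $a\otimes v$. So we may assume $(u-1)K\subseteq R$. Now $u$ is determined by the bilinear form $(ux-x)\cdot y$. As $u$ is an isometry, this is a symmetric tensor in $R\otimes R$, and it is again additive in $u$. The symmetric tensors are spanned by those of $t_a$ and $E(a,a')$, which are $a\otimes a$ and $a\otimes a'+a'\otimes a$.
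\end{proof}

\subsection{Correcting line fields}
The key observation is that
\[ T_\gamma^2\in\NN \qquad\text{for every odd curve } \gamma. \]
Indeed, $T_\gamma^2$ has a lift to $L$ which is the identity outside an annulus around $\gamma$. It changes a relative cycle by a cycle in this annulus, and there $H_1$ vanishes because the monodromy is $-1$. By \eqref{eq:PH}, these elements nevertheless move line fields. Squared twists are used in \cite{LP} to move line fields modulo $4$; the point here is that $K$ does not notice them.

\begin{proposition}\label{prop:correct}
Let $\theta$ be a line field with $w_\theta\equiv w_\eta\bmod2$, and with the same $w_1,\ldots,w_b$ and $\rho$ as $\eta$. If $\eta$ is even, assume moreover that $\theta$ has the same $\lambda$ for $g=1$, and the same $q$ for $g\geq2$. Then $h^*\theta\simeq\eta$ for some $h\in\NN$.
\end{proposition}

\begin{proof}
If $g=0$, or if $g=1$ and $\eta$ is even, then $\theta\simeq\eta$ already. In general, $\theta-\eta$ vanishes on the boundary. The classes with this property form the lattice spanned by the $\gamma^\vee$ with $\gamma$ non-separating.

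\emph{Let $g\geq2$ and $\eta$ be even.} Since the forms $q$ agree, $\theta-\eta$ is divisible by $4$. The maps $T_\gamma T_{\gamma'}^{-1}$ lie in $\NN$, and \eqref{eq:partner} gives the claim.

\emph{Let $g\geq2$ and $\eta$ be odd.} If $\gamma$ is odd and non-separating, then its partner is odd too. The elements $T_\gamma^2$ and $T_\gamma^2T_{\gamma'}^{-2}$ of $\NN$ add $2w_\theta(\gamma)\gamma^\vee$ and $\pm8\gamma^\vee$ to $\theta$, and they do not change $w_\theta(\gamma)$. As this number is odd, we can add any multiple of $2\gamma^\vee$.

It remains to see that these $\gamma^\vee$ span the lattice. There is an odd non-separating curve $\gamma_0$, by pushing an odd boundary component if necessary. Complete $\gamma_0$ to a geometric symplectic basis. For each even member $\delta$ of this basis, either a band sum with $\gamma_0$ or the curve $T_{\gamma_0}\delta$ is odd, non-separating and of class $[\delta]\pm[\gamma_0]$.

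\emph{Let $g=1$ and $\eta$ be odd.} By pushing or by a change of basis, choose odd curves $\alpha,\beta$ meeting once. A line field with the given boundary values is determined by $(x,y)=(w(\alpha),w(\beta))$. The twists $T_\alpha^{\pm2}$ and $T_\beta^{\pm2}$ replace this pair by $(x,y\pm2x)$ and $(x\pm2y,y)$. Since $x$ and $y$ stay odd, we can lower $|x|+|y|$ until $|x|=|y|$, and then adjust the signs. We arrive at $(c,c)$ with $c=\gcd(x,y)$.

Let $D$ be the greatest common divisor of the $w_i+2$, so that $\rho=\gcd(c,D)$. Pushing boundary components turns $\alpha$ into a curve $\alpha_1$ with $\alpha_1^\vee=\alpha^\vee$ and winding number $c+2D$. This curve is odd, and one of $T_{\alpha_1}^{\pm2}$ leads to the pair $(c,3c+4D)$, whose greatest common divisor is $\rho$. Repeating the first step, we reach $(\rho,\rho)$. So $\NN$ moves $\theta$ and $\eta$ to the same line field.
\end{proof}

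\section{The Torelli theorem}\label{sec:torelli}

\noindent
The \emph{type} of a marked point on $\partial_i$ is the pair $(m_i,w_i)$, and its \emph{successor} is the next marked point along $\partial_i$. Consider the following conditions on an isometry $\varphi\colon K\to K'$ and a bijection $\pi\colon M\to M'$.
\begin{enumerate}[label=(T\arabic*),leftmargin=2.8em]
\item The bijection $\pi$ preserves types and successors, and $\varphi(s_p)=\pm s'_{\pi(p)}$ for all $p\in M$.
\item $\rho=\rho'$.
\end{enumerate}
Condition (T1) implies $g=g'$. By Lemma~\ref{lem:euler}(3), it also implies that $\eta$ and $\eta'$ have the same parity. If they are even, then the same lemma lets us orient them so that all signs in (T1) are $+$.
\begin{enumerate}[label=(T\arabic*),leftmargin=2.8em,start=3]
\item If $\eta$ is even, then $\lambda'\circ\varphi=\lambda$ on $H$ for $g=1$, and $q'\circ\varphi=q$ on $H/2H$ for $g\geq2$.
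\end{enumerate}

\begin{theorem}\label{thm:torelli}
Let $A$ and $B$ be gentle algebras. An isometry $\varphi\colon K_0(A)\to K_0(B)$ is induced by a triangle equivalence $\Db(A)\to\Db(B)$ if and only if \textup{(T1)--(T3)} hold for some $\pi$.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:euler}(4). Conversely, assume that they hold. Choose a diffeomorphism $f\colon\Sigma\to\Sigma'$ which induces $\pi$ and has $f^*L'\cong L$. In the even case, both local systems are trivial, and we use the chosen orientations. In the odd case, $f$ exists by (T2) and Theorem~\ref{thm:LP}.

The isometry $\psi=f_*^{-1}\varphi$ sends $s_p$ to $\varepsilon_ps_p$ with signs $\varepsilon_p$. In the even case, all signs are $+$. In the odd case, they are constant along each boundary component, because $\psi$ commutes with $\SSS$, which rotates the classes $\pm s_p$. Changing $f$ by Lemma~\ref{lem:signs}, we make all signs $+$ here as well. Then $\psi\in U$. By Proposition~\ref{prop:onto}, we can change $f$ again to achieve $\varphi=f_*$.

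The line field $\theta=f^*\eta'$ has the same parities as $\eta$, since $f^*L'\cong L$. By (T1)--(T3), it satisfies the other assumptions of Proposition~\ref{prop:correct}. So there is $h\in\NN$ with $(fh)^*\eta'\simeq\eta$, and we still have $(fh)_*=\varphi$. Lemma~\ref{lem:euler}(4) completes the proof.
\end{proof}

In genus at least two, the conditions can be stated without the surface. We use the exceptional cycles of \cite{BPP}, in the following form.

\begin{definition}
An indecomposable object $E$ \emph{lies on an exceptional cycle of type $(m,r)$} if $m\geq1$ is minimal such that $\SSS^mE$ is a shift of $E$, if $\SSS^mE\cong E[r]$, and if $\sum_{j=0}^{m-1}\dim\Hom^\bullet(E,\SSS^jE)=2$. We write $\Phi_{m,r}(A)\subset K_0(A)$ for the set of classes of such objects.
\end{definition}

Thus $\Phi_{1,r}$ consists of the classes of the $r$-spherical objects. If $\Sigma$ is not a disc, then the objects on exceptional cycles are the $1$-spherical curves and the boundary segments; see also \cite{GZ}. Indeed, an arc has to be peripheral by Lemma~\ref{lem:periodic}. If it is longer than one segment, then in the universal cover it crosses its images under $\tau$ and $\tau^{-1}$, so the sum is at least three. A segment of $\partial_i$ has type $(m_i,m_i-w_i)$.

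\begin{corollary}\label{cor:cycles}
Let $A$ and $B$ have genus at least two. An isometry $\varphi$ is induced by a derived equivalence if and only if $\varphi(\Phi_{m,r}(A))=\Phi_{m,r}(B)$ for all $m$ and $r$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. Assuming it, we first verify (T1). Let $M_0\subset M$ consist of the points of type $(1,0)$. By \eqref{eq:PH}, we have $M_0\neq M$, and likewise for $B$.

Suppose that $\eta$ is even and $|M|=2$. This happens exactly if $K/H$ has rank one and contains a vector of norm two, so it holds for $B$ as well. Then $b\in\{1,2\}$, and $n=2g+b$ gives $b=b'$ and $g=g'$. Some boundary component of $A$ has type different from $(1,0)$, and by assumption the same type occurs for $B$. If there is a second component, its type is determined by \eqref{eq:PH}. So there is a bijection $\pi$ preserving types and successors. It satisfies (T1), because $\chi(s_p,-)$ generates $\Hom(K/H,\IZ)$ for both points $p$.

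In all other cases, the classes $\pm s_p$ are pairwise different. So $\varphi$ induces a bijection $\pi\colon M\setminus M_0\to M'\setminus M_0'$ preserving types. By Lemma~\ref{lem:euler}(2), $\varphi$ then also matches the form $\sum_{p\in M_0}\chi(s_p,x)^2$ with its analogue for $B$. By Lemma~\ref{lem:euler}(3), it induces an isometry between the standard lattices $\IZ^{M_0}$ and $\IZ^{M_0'}$. This is a signed permutation, and it extends $\pi$ to $M$. Successors are preserved because $\varphi$ commutes with $\SSS$. This proves (T1), and (T2) follows as the parities agree.

For (T3), the function $\ell=q'\circ\varphi-q$ on $H/2H$ is linear. It vanishes on the boundary classes by (T1). By Lemma~\ref{lem:classes} and the assumption on $\Phi_{1,1}$, it vanishes on all other vectors with $q=1$. If $\ell\neq0$, then $q$ is therefore zero on the affine hyperplane $\ell=1$, and so the intersection form is zero on $\ker\ell$. This is impossible for a form of rank $2g\geq4$.
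\end{proof}

\begin{corollary}\label{cor:arithmetic}
The image of $\Aut(\Db(A))$ in the isometry group $\OO(K,\chi)$ has infinite index if $g=1$ and $\rho$ is even and non-zero. In all other cases it has finite index. More precisely, it contains $U$ if $\eta$ is odd or $\rho=0$, and it contains the stabiliser of $q$ in $U$ if $\eta$ is even and $g\geq2$.
\end{corollary}

\begin{proof}
The group $U$ has finite index in $\OO(K,\chi)$, because $K/H$ is positive definite. Its elements satisfy (T1) and (T2) with $\pi=\mathrm{id}$, and the inclusions follow from Theorem~\ref{thm:torelli}. In the remaining case, $g=1$, $\eta$ is even and $\lambda\neq0$. Choose $v\in H\setminus R$ with $\lambda(v)\neq0$. Then $\lambda\circ t_v^j=\lambda+j\lambda(v)(v\cdot-)$ equals $\pm\lambda$ for at most two values of $j$. So the image meets the infinite cyclic group generated by $t_v$ trivially.
\end{proof}

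\begin{example}
The algebras $\Lambda_1$ and $\Lambda_2$ of \cite[\S1.1]{HKP} are $\Lambda_{(1,2,3)}$ and $\Lambda_{(2,3,1)}$, after renumbering the vertices. Both are even of genus one, with $\rho=0$ and $\rho=2$, respectively. Hence the spherelike objects of $\Lambda_1$ have degrees $1$ and $3$ only, whereas those of $\Lambda_2$ have every odd degree. The Euler forms are equivalent. By Corollary~\ref{cor:arithmetic}, the autoequivalences of $\Lambda_1$ give a subgroup of finite index in the common isometry group, and those of $\Lambda_2$ give a subgroup of infinite index.
\end{example}

\end{document}
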